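\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\ind}{\mathsf{index}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rankwidth meets stability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ne\v set\v ril, Ossona de Mendez, Pilipczuk, Rabinovich, and Siebertz showed that a class of bounded rankwidth is a first-order transduction of a class of bounded treewidth exactly when its edge relation is stable. We give a short and elementary proof, based on two observations:
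\begin{itemize}
\item The edges of a bipartite graph of bounded rankwidth, stable or not, can be partitioned into induced subgraphs in which one side has a common neighbor, so that few of these subgraphs cross any cut of the decomposition.
\item After the graph is divided according to the neighborhoods of two arbitrary vertices on opposite sides, passing to such a subgraph decreases a ladder index, whichever side has the common neighbor.
\end{itemize}
For graphs of rankwidth at most $r$ with no ladder of length $h$, we obtain treewidth less than $2^{(4r+10)h}$. The construction takes polynomial time and covers linear rankwidth as well.
\end{abstract}

\section{Introduction}

Treewidth measures how closely a sparse graph resembles a tree, and rankwidth~\cite{OS} does the same for graphs that may be dense. One way to produce dense graphs from sparse ones is a \emph{first-order transduction}: color the vertices, redefine adjacency by a fixed formula, and keep a definable set of vertices. Applied to a class of bounded treewidth, this always gives a class of bounded rankwidth.

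Not every class of bounded rankwidth arises in this way. Half-graphs have bounded rankwidth, but they encode long linear orders, which transductions of classes of bounded treewidth cannot do~\cite{AA}. Ne\v set\v ril, Ossona de Mendez, Pilipczuk, Rabinovich, and Siebertz proved that half-graphs are the only obstruction, extending an earlier result on linear rankwidth~\cite{NORS}. The definitions are recalled in Section~\ref{sec:prelims}.

\begin{theorem}[\cite{NOPRS}]\label{thm:main}
For a graph class $\Cc$ of bounded rankwidth, the following are equivalent:
\begin{enumerate}[(1),nosep]
\item the edge relation of $\Cc$ is stable;
\item $\Cc$ is stable;
\item $\Cc$ is monadically stable;
\item $\Cc$ is a transduction of a class of bounded treewidth.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (1)$\Rightarrow$(4), of which we know three proofs. The original one~\cite{NOPRS} applies Colcombet's factorization theorem~\cite{Col} to the decomposition tree, and then analyzes sequences of types along the branches of the quotient trees. Gajarsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GPT} replaced factorization by induction on a ladder index, and extended the result to bounded twin-width. Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP} extended it further with a particularly clean recursion, which covers the edges of a bipartite graph by subgraphs in which a prescribed side has a common neighbor. They obtain these covers from monadic stability, Haussler's packing lemma, and a lemma on near-twins.

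The two later proofs reach bounded treewidth indirectly. They show that the sparse encoding can itself be transduced from the input graph. Its treewidth is then bounded because transductions preserve bounded rankwidth, and because graphs of bounded rankwidth that exclude a biclique have bounded treewidth~\cite{GW}. Both also start from monadic stability, so to start from~(1) they need a separate theorem of~\cite{NOPRS} on monadically dependent classes.

\paragraph*{Our contribution.}
We prove (1)$\Rightarrow$(4) directly from the definitions, using none of the tools just listed. The quantitative statement is as follows.

\begin{theorem}\label{thm:quant}
For all integers $r\geq 0$ and $h\geq 1$ there is a transduction $\Phi$ such that every graph of rankwidth at most $r$ with no ladder of length $h$ is produced by $\Phi$ from a graph of treewidth less than $2^{(4r+10)h}$.
\end{theorem}

Two choices make the proof short. First, in our covers the common neighbor may lie on \emph{either} side. Such covers exist without any stability assumption and can be read off the decomposition tree (Lemma~\ref{lem:cover}). They still suffice for the induction, because two vertices chosen in advance supply a common non-neighbor on whichever side it is needed (Lemma~\ref{lem:parity}). Second, we keep one tree throughout and count the sets that cross each of its cuts. This count passes through the induction and gives a tree decomposition at the end. Hence we never have to define the encoding by a formula, and logic enters only in the final decoding step.

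Several ingredients come from earlier work. Induction on a ladder index and the grouping of parts into stars are from~\cite{GPT}. The recursion on subgraphs with a dominated side, combined with complementation, follows~\cite{DGP}, which is the closest proof to ours. The blocks in Lemma~\ref{lem:cover} are a version of Distel's dominated partitions with quotient of bounded treewidth~\cite{Dis}; see~\cite{DDGNPT} for related partitions and covers for merge-width. Encoding adjacency by the parity of the number of common neighbors is the idea of Dreier's parity decompositions~\cite{Dre}. We prove everything we need from these sources.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs and trees.}
Graphs are finite and simple. We write $N(x)$ for the set of neighbors of a vertex $x$, and $N(X)$ for $\bigcup_{x\in X}N(x)$. A \emph{binary tree} is a rooted tree in which each inner node has exactly two children. The \emph{depth} of a node is its distance from the root, and every node counts as its own ancestor and descendant. For a node $t$, let $L_t$ be the set of leaves that are descendants of $t$. We say that $t$ \emph{splits} a set $S$ of leaves if $S$ has an element in $L_t$ and an element outside $L_t$.

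\paragraph*{Rankwidth and treewidth.}
A graph $G$ has \emph{rankwidth} at most $r$ if there is a binary tree with leaf set $V(G)$ such that, for every node $t$, the adjacency matrix between $L_t$ and $V(G)\setminus L_t$ has rank at most $r$ over $\mathbb F_2$. We call this tree a \emph{rank decomposition} of width at most $r$. We use only that each of these matrices has at most $2^r$ distinct rows. \emph{Linear rankwidth} is obtained by requiring every inner node to have a child that is a leaf.

A \emph{tree decomposition} of a graph $H$ assigns a set of vertices, called a \emph{bag}, to each node of a tree. Every edge of $H$ must lie in some bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{treewidth} of $H$ is less than $w$ if this can be done with bags of size at most $w$. For \emph{pathwidth}, the tree must be a path.

\paragraph*{First-order transductions.}
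A \emph{coloring} of a graph expands it by unary predicates. A \emph{transduction} consists of a finite set of unary predicate symbols and first-order formulas $\nu(x)$ and $\eta(x,y)$, where $\eta$ is symmetric and irreflexive. It \emph{produces} $G$ from $H$ if, for some coloring of $H$ by these predicates, $G$ is isomorphic to the graph with vertices defined by $\nu$ and edges defined by $\eta$. A class $\Cc$ is a transduction of a class $\Dd$ if a single transduction produces every member of $\Cc$ from some member of $\Dd$. As in~\cite{NOPRS}, no copying is allowed.

\paragraph*{Stability.}
A formula $\varphi(\bar x,\bar y)$ is \emph{stable} on a class of (colored) graphs if, for some $h$, no member contains tuples $\bar u_1,\dots,\bar u_h,\bar v_1,\dots,\bar v_h$ such that $\varphi(\bar u_i,\bar v_j)$ holds exactly when $i\leq j$. A class is \emph{stable} if all formulas are stable on it. It is \emph{monadically stable} if it remains stable whenever its members are colored with a fixed finite set of predicates.

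A \emph{ladder} of length $h$ in $G$ consists of vertices $u_1,\dots,u_h,v_1,\dots,v_h$ such that $u_iv_j\in E(G)$ exactly when $i\leq j$. Thus the edge relation of a class is stable if and only if its ladders have bounded length. A ladder whose vertices are all distinct is a \emph{semi-induced half-graph}, and excluding one of these is an equivalent condition. Indeed, in any ladder the $u_i$ are distinct, the $v_i$ are distinct, and $u_i\neq v_i$. So each pair $\{u_i,v_i\}$ meets at most two others, and among $3h$ pairs we can greedily choose $h$ disjoint ones.

We use one external result, and only for the easy implication (4)$\Rightarrow$(3). It is a special case of the monadic stability of nowhere dense classes.

\begin{theorem}[\cite{AA}, building on \cite{PZ}]\label{thm:AA}
Every class of bounded treewidth is monadically stable.
\end{theorem}

\section{Sparsifying along a rank decomposition}\label{sec:proof}

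This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}. We work with bipartite graphs until the last step, and begin with the two parameters that control the construction.

\subsection{The toolbox}

Fix a binary tree $T$. A \emph{bipartite graph on $T$} is a bipartite graph $M=(A,B,E)$ whose sides $A$ and $B$ are disjoint, possibly empty, sets of leaves of $T$. The induced subgraphs $M[S]$ and the \emph{bipartite complement} $\overline M$, which exchanges edges and non-edges between $A$ and $B$, are again bipartite graphs on $T$.

\paragraph*{Width.}
For a node $t$, two vertices $x,y\in L_t$ of $M$ are \emph{$t$-equivalent} if they lie on the same side and $N(x)\setminus L_t=N(y)\setminus L_t$. The \emph{width} of $M$ is the largest number of $t$-equivalence classes, over all nodes~$t$. Equivalent vertices remain equivalent in $\overline M$ and in any induced subgraph that contains them, so neither operation increases the width.

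\paragraph*{Index.}
Let $\ind(M)$ be the largest length $m$ of a sequence $(a_1,b_1),\dots,(a_m,b_m)$ in $A\times B$ such that
\[
a_ib_j\in E\ \text{ for all } i<j,\qquad\text{and}\qquad a_ib_j\notin E\ \text{ for all } i>j.
\]
Nothing is required when $i=j$, and vertices may repeat. The index is finite, since $b_{i+1}$ distinguishes $a_i$ from every $a_j$ with $j\geq i+2$. It is $0$ exactly when a side is empty. Reversing the sequence shows that $\ind(\overline M)=\ind(M)$.

A vertex $z$ \emph{dominates} a set $S\subseteq A\cup B$ if it is adjacent to all vertices of $S$ on the side opposite to $z$. It \emph{avoids} $S$ if it has no neighbor in $S$. In both cases $z$ may or may not belong to $S$.

\begin{lemma}\label{lem:drop}
Let $a\in A$, $b\in B$, and $S\subseteq A\cup B$. If one of $a,b$ dominates $S$ and the other avoids $S$, then $\ind(M[S])<\ind(M)$.
\end{lemma}
\begin{proof}
Take a longest sequence for $M[S]$. If $a$ dominates $S$ and $b$ avoids it, put $(a,b)$ at the start. In the other case, put $(a,b)$ at the end. This gives a longer sequence for $M$.
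\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first cover the edges by dominated sets. We then iterate this to write $M$ as a sum of bicliques modulo~$2$, and finally turn the sum into a graph of bounded treewidth.

\subsubsection{Covering the edges}

The following lemma makes no assumption on the index.

\begin{lemma}\label{lem:cover}
Let $M$ be a bipartite graph on $T$ of width at most $k$. There is a family $\Ss$ of sets of vertices of $M$ such that
\begin{enumerate}[(i),nosep]
\item every edge lies in some member of $\Ss$, and no two members share a pair of vertices from opposite sides;
\item every member of $\Ss$ is dominated by a vertex of $M$; and
\item every node of $T$ splits at most $3k^2$ members of $\Ss$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a non-isolated vertex $x$, let $\tp(x)$ be the ancestor $s$ of $x$ of least depth such that $x$ has a neighbor outside $L_s$. This node exists, since $s=x$ qualifies, and it is not the root. Partition the non-isolated vertices into \emph{blocks}: $x$ and $y$ are in the same block if they have the same top $s$ and are $s$-equivalent. A block $P$ lies on one side, its vertices have a common neighbor, and by the choice of its top,
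\begin{equation}\label{eq:local}
P\cup N(P)\subseteq L_p,\qquad\text{where $p$ is the parent of $\tp(P)$.}
\end{equation}

Order the blocks by non-decreasing depth of their tops, breaking ties arbitrarily. Let $\Ss$ consist of the sets
\[
S_P=P\cup\{\,y\in N(P) : \text{the block of $y$ comes after $P$}\,\},
\]
one for each block $P$. If $S_P$ contains two vertices from opposite sides, then $P$ is the earlier of their two blocks. Conversely, an edge lies in $S_P$ when $P$ is the earlier of the blocks of its ends. This proves~(i). A common neighbor of $P$ dominates $S_P$, which proves~(ii).

For (iii), call a block $P$ \emph{active} at a node $t$ if $P$ meets $L_t$ and the depth of $\tp(P)$ is at most that of $t$. In this case $\tp(P)$ is an ancestor of $t$.

\begin{claim}\label{cl:active}
At most $k$ blocks are active at any node $t$.
\end{claim}
\begin{claimproof}
Let $P$ be active at $t$, let $x\in P\cap L_t$, and let $y$ be $t$-equivalent to $x$. Then $x$ and $y$ are $s$-equivalent for every ancestor $s$ of $t$. Since $\tp(x)$ is such an ancestor, $\tp(y)=\tp(x)$ and $y\in P$. So every active block contains a whole $t$-equivalence class.
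\end{claimproof}

\begin{claim}\label{cl:back}
Every block $Q$ has neighbors in at most $2k$ earlier blocks.
\end{claim}
\begin{claimproof}
Let $s=\tp(Q)$ and let $s'$ be its sibling. By~\eqref{eq:local}, a block containing a neighbor of $Q$ meets $L_s$ or $L_{s'}$. If it also comes before $Q$, then it is active at $s$ or at $s'$. Now apply Claim~\ref{cl:active}.
\end{claimproof}

Suppose that $t$ splits $S_P$. If $P$ meets $L_t$, then $P$ is active at $t$: otherwise $\tp(P)$ is a proper descendant of $t$, and~\eqref{eq:local} gives $S_P\subseteq L_t$. There are at most $k$ such blocks $P$.

If $P$ does not meet $L_t$, take $y\in S_P\cap L_t$. This vertex has a neighbor in $P$, hence outside $L_t$, so its block $Q$ is active at $t$. Moreover, $P$ comes before $Q$. By the two claims, there are at most $k\cdot 2k$ such blocks $P$. In total, $t$ splits at most $k+2k^2\leq 3k^2$ members of $\Ss$.
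\end{proof}

\subsubsection{The induction}

A \emph{representation} of $M=(A,B,E)$ is a multiset $\Ff$ of subsets of $A\cup B$ such that, for all $a\in A$ and $b\in B$,
\[
ab\in E\iff\text{an odd number of members of $\Ff$ contain both $a$ and $b$.}
\]
Its \emph{cost} is the largest number of members split by a single node of $T$, counted with multiplicity. Representations can be combined as follows.
\begin{enumerate}[($\ast$)]
\item If every edge of $M$ lies in exactly one set of a family $\Ss$, and $\Ff_S$ represents $M[S]$ for each $S\in\Ss$, then the multiset union of the $\Ff_S$ represents $M$.
\end{enumerate}
Indeed, a non-edge receives an even count from every $\Ff_S$, and an edge receives an odd count from exactly one.

\begin{lemma}\label{lem:parity}
Let $k\geq 1$. Every bipartite graph $M$ on $T$ of width at most $k$ and index at most $m$ has a representation of cost less than $(8k^2)^m$.
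\end{lemma}
\begin{proof}
We use induction on $m$. If a side is empty, as it is when $m=0$, take $\Ff=\emptyset$. Otherwise, put $d=(8k^2)^{m-1}-1$. By induction, every graph on $T$ of width at most $k$ and index less than $m$ has a representation of cost at most $d$.

Choose any $a\in A$ and $b\in B$, and let
\[
A_1=N(b),\qquad A_0=A\setminus A_1,\qquad B_1=N(a),\qquad B_0=B\setminus B_1.
\]
We represent the four graphs $M_{ij}=M[A_i\cup B_j]$ separately.

\smallskip\noindent\emph{The graphs $M_{01}$ and $M_{10}$.}
The vertex set of each is dominated by one of $a,b$ and avoided by the other. By Lemma~\ref{lem:drop}, each has a representation of cost at most $d$.

\smallskip\noindent\emph{The graph $M_{00}$.}
Apply Lemma~\ref{lem:cover} to $M_{00}$ to obtain a family $\Ss$. Each $S\in\Ss$ is dominated by some vertex $z$. Both $a$ and $b$ avoid $S$, and one of them lies on the side opposite to $z$. By Lemma~\ref{lem:drop}, $M[S]$ has index less than $m$, so it has a representation $\Ff_S$ of cost at most $d$. By~($\ast$), the union of the $\Ff_S$ represents $M_{00}$. A node can split a member of $\Ff_S$ only if it splits $S$, so this union has cost at most $3k^2d$.

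\smallskip\noindent\emph{The graph $M_{11}$.}
The graph $\overline M$ also has width at most $k$ and index at most $m$, and in it both $a$ and $b$ avoid $A_1\cup B_1$. The previous paragraph, applied to $\overline M$, gives a representation of $\overline{M_{11}}$ of cost at most $3k^2d$. Adding the set $A_1\cup B_1$ gives a representation of $M_{11}$ of cost at most $3k^2d+1$.

\smallskip
By~($\ast$), the union of these four multisets represents $M$. Its cost is at most
\[
(6k^2+2)\,d+1<8k^2(d+1)=(8k^2)^m.\qedhere
\]
\end{proof}

\subsubsection{Encoding and decoding}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $G$ be a non-empty graph with a rank decomposition $T_0$ of width at most $r$ and with no ladder of length $h$. Form $T$ by giving each leaf $v$ of $T_0$ two children, $v'$ and $v''$. Let $M$ be the bipartite graph on $T$ with sides $A=\{v':v\in V(G)\}$ and $B=\{v'':v\in V(G)\}$, in which $u'v''$ is an edge exactly when $uv\in E(G)$.

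At a node of $T_0$ there are at most $2^r$ equivalence classes on each side, and at a new leaf there is only one class. So $M$ has width at most $k=2^{r+1}$. Its index is at most $2h-1$: in a sequence $(a_1,b_1),\dots,(a_{2h},b_{2h})$ as in the definition of the index, $a_{2i-1}$ and $b_{2j}$ are adjacent exactly when $i\leq j$, which gives a ladder of length $h$ in $G$. By Lemma~\ref{lem:parity}, $M$ has a representation $\Ff$ of cost less than
\[
c=(8k^2)^{2h-1}=2^{(2r+5)(2h-1)}.
\]
Discard the members of $\Ff$ of size at most one, which affect no pair. A leaf now splits every member that contains it, so it belongs to fewer than $c$ members.

Let $H$ be the graph with vertex set $A\cup B\cup\Ff$, where repeated members of $\Ff$ give distinct vertices. Its edges are $v'v''$ for $v\in V(G)$, and $xS$ for $x\in S\in\Ff$.

\smallskip\noindent\emph{Treewidth.}
We assign bags to the nodes of $T$. Put each $S\in\Ff$ in all bags of the smallest subtree of $T$ that contains the leaves in $S$. Put each $x\in A\cup B$ in the bags of the leaf $x$ and of its parent. This is a tree decomposition of $H$, and the bag of a leaf has size at most $c$. If the subtree of $S$ contains an inner node $t$, then it contains an edge from $t$ to a child, and that child splits $S$. Hence the bag of an inner node has size at most $2(c-1)+2=2c$. So $H$ has treewidth less than $2c\leq 2^{(4r+10)h}$.

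\smallskip\noindent\emph{Decoding.}
Color $H$ with predicates for $A$ and $B$. For $u,v\in V(G)$, the vertex $v''$ is the only neighbor of $v'$ in $B$. The common neighbors of $u'$ and $v''$ in $H$ are exactly the members of $\Ff$ that contain both, and there are fewer than $c$ of them. Let $\theta(x,y)$ be a first-order formula expressing:
\begin{quote}
$y$ has a neighbor $z$ in $B$ such that the number of common neighbors of $x$ and $z$ is one of $1,3,\dots,c-1$.
\end{quote}
Then $\theta(u',v')$ holds exactly when $uv\in E(G)$. Therefore the formulas
\[
\nu(x)=A(x)\qquad\text{and}\qquad \eta(x,y)=(x\neq y)\wedge\theta(x,y)\wedge\theta(y,x)
\]
produce $G$ from $H$. They depend only on $r$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:quant} gives (1)$\Rightarrow$(4), and (3)$\Rightarrow$(2)$\Rightarrow$(1) hold by definition. For (4)$\Rightarrow$(3), suppose that $\nu,\eta$ produce $\Cc$ from a class $\Dd$ of bounded treewidth. Any coloring of a graph in $\Cc$ can be added to the colored graph from which it is produced. If a formula is unstable on colored graphs from $\Cc$, then replacing the edge relation by $\eta$ and restricting the quantifiers to $\nu$ gives a formula that is unstable on colored graphs from $\Dd$. This contradicts Theorem~\ref{thm:AA}.
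\end{proof}

\section{Some consequences of the construction}

The tree decomposition of $H$ has essentially the same tree as the rank decomposition of $G$. As a result, the theorem of Ne\v set\v ril, Ossona de Mendez, Rabinovich, and Siebertz on linear rankwidth follows from the same proof.

\begin{corollary}[\cite{NORS}]
Every class with bounded linear rankwidth and a stable edge relation is a transduction of a class of bounded pathwidth.
\end{corollary}
\begin{proof}
We may assume that $G$ has at least two vertices. Choose $T_0$ so that every inner node has a leaf child; then the inner nodes of $T_0$ form a path. For each leaf $v$ of $T_0$, merge the bags of $v$, $v'$, and $v''$ into the bag of the parent of $v$. We obtain a path decomposition of $H$ in which every bag is a union of at most seven of the old bags.
\end{proof}

Like the proof in~\cite{NOPRS}, ours is effective. For fixed $r$, a rank decomposition of width at most $3r+1$ can be found in polynomial time~\cite{OS}. The recursion of Lemma~\ref{lem:parity} never needs to compute an index: it stops when a side is empty, and its depth is at most $2h$. By Lemma~\ref{lem:cover}(i), calls at the same depth share no pair from $A\times B$. So for an $n$-vertex graph, at most $n^2$ calls at each depth have two non-empty sides. Each of them does polynomial work and makes $O(n)$ further calls. Thus $H$, its coloring, and its tree decomposition can be computed in polynomial time.

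\section{Conclusion and Perspectives}

The treewidth bound in~\cite{NOPRS} is linear in $h$, but has a factor $k^k$, where $k$ is the NLC-width. Ours is single-exponential in the rankwidth, but exponential in $h$. It would be interesting to know whether there is a bound polynomial in both $2^r$ and $h$.

The theorems of~\cite{GPT,DGP} apply to more general classes than ours. In our induction, the tree is used only to supply the covers of Lemma~\ref{lem:cover} and to measure their cost. We leave open whether covers dominated from either side also give short proofs of those theorems.

\end{document}
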